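# A short proof of the central limit theorem and the self-normalized Cramér-type moderate deviation for the Euler–Maruyama scheme

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

Let $\sigma$ be an invertible $d\times d$ matrix. Let $g:\mathbb R^d\to\mathbb R^d$ be twice differentiable with bounded second derivative. Suppose that, for some $L,K_1>0$ and $K_2\ge0$,
$$|g(y)-g(z)|\le L|y-z|,\qquad \langle g(y)-g(z),y-z\rangle\le -K_1|y-z|^2+K_2. \tag{1}$$
In particular, $\nabla g$ is bounded and Lipschitz, and
$$|g(y)|\le C(1+|y|),\qquad 2\langle y,g(y)\rangle\le -K_1|y|^2+C. \tag{2}$$

The diffusion $dX_t=g(X_t)\,dt+\sigma\,dB_t$ has semigroup $P_t$, invariant law $\pi$, and generator
$$\mathcal Au=\langle g,\nabla u\rangle+\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2u).$$
Its Euler–Maruyama scheme is
$$\theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\sigma\xi_{k+1},$$
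where the $\xi_k$ are i.i.d. standard normal vectors independent of $\theta_0$. For small $\eta$ the scheme has an invariant law $\pi_\eta$. Existence and uniqueness of both laws are checked below.

Fix $h\in C_b^2(\mathbb R^d)$, so that $h$ and its first two derivatives are bounded. Define
$$\varphi=-\int_0^\infty\big(P_th-\pi(h)\big)\,dt,\qquad q=|\sigma^{\mathsf T}\nabla\varphi|^2,\qquad v=\pi(q).$$
With $m=\lfloor\eta^{-2}\rfloor$ and $\Pi_\eta(f)=\frac1m\sum_{k=0}^{m-1}f(\theta_k)$, put
$$S=\eta^{-1/2}\big(\Pi_\eta(h)-\pi(h)\big),\qquad Y=\Pi_\eta(q),\qquad W=S/\sqrt Y.$$
On $\{Y=0\}$, give $W$ any value. Statements about $W$ require $h$ to be nonconstant, since otherwise $S=Y=0$. Write $\bar\Phi=1-\Phi$ for the standard normal tail.

### Previously known results

Lu, Tan and Xu [1, Theorems 2.4 and 2.5] give the following as $\eta\to0$.

**(A)** For a fixed starting point, $S\Rightarrow N(0,v)$.

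**(B)** For $\theta_0\sim\pi_\eta$, uniformly for $c\eta^{1/6}\le x=o(\eta^{-1/6})$,
$$\mathbb P(W\ge x)/\bar\Phi(x)=1+O(x\eta^{1/6}+\eta^{1/6}).$$

The only other treatment I know is by Fan, Hu and Xu [2]. They state refinements with smaller errors on a wider range, which I do not reprove. As I recall it, their argument keeps the decomposition and regularity lemma of [1] and applies a general Cramér-type theorem for martingales. All references other than [1] are from memory, as I could not search the literature.

### The result

**Theorem.** *Let $h$ be nonconstant, and let $\theta_0$ be a fixed point or have law $\pi_\eta$. There are $C,\eta_0>0$ such that, for $\eta\le\eta_0$ and $|x|\le\eta^{-1/6}$,*
$$|\mathbb P(W\ge x)-\bar\Phi(x)|\le C\big[\eta\,(x^2+\log\eta^{-1})\big]^{1/4}e^{-x^2/2}. \tag{3}$$
*In particular,*
$$\left|\frac{\mathbb P(W\ge x)}{\bar\Phi(x)}-1\right|\le C(1+x)\eta^{1/6}\qquad\text{for }0\le x\le\eta^{-1/6}. \tag{4}$$
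*Moreover, $S\Rightarrow N(0,v)$ for every $h\in C_b^2$.*

This contains (A) and (B). Constants may depend on $g,\sigma,h$, and on the starting point when it is fixed. They never depend on $\eta$, on $x$, or on the moment order $p$ used below. Section 6 shows that dependence on $h$, which is implicit in [1], is unavoidable.

### What is new

The main contribution is the proof, which makes three simplifications.

1. **One identity handles both numerator and denominator.** We apply Itô's formula to the interpolated scheme instead of Taylor-expanding $\varphi$. This needs two derivatives of the Poisson solution rather than four, and the identity applies equally to $h$ and $q$. No mixing estimate or concentration theorem for the chain is needed, nor any comparison of $\pi_\eta$ with $\pi$.

2. **One-time moments control the remainder.** We bound it in $L^p$ starting only from $\|\theta_k\|_p\le C\sqrt p$. This replaces the exponential path estimates, truncations and six separate tail bounds of [1].

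3. **One elementary Gaussian comparison gives both limit theorems.** No martingale central limit theorem or moderate deviation theorem is used.

The individual techniques are classical. Poisson equations are used for numerical time averages in [1, 3, 4], and time change is used in [1]. Lemma 1 combines reflection coupling [5, 6] with Bismut's formula, in the manner of [7]. Inequality (8) is Zakai's [8]. Lemma 4 adapts the embedding argument of Heyde and Brown (see [9, §3.6]) so as to allow self-normalization and retain the full factor $e^{-x^2/2}$.

### Standard tools

No lemma of [1] or [2] is used. Besides basic stochastic calculus, Rademacher's theorem and the Krylov–Bogoliubov argument, we use three standard facts.

**(T1) Time change** [10, Theorem V.1.7]. A continuous martingale with $M_0=0$ can be written as $M_t=\beta_{\langle M\rangle_t}$, where $\beta$ is a standard Brownian motion on a possibly enlarged probability space.

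**(T2) Bismut–Elworthy–Li formula** [11]. Let $X^y$ be the diffusion started at $y$, and let $\dot J^y_t=\nabla g(X^y_t)J^y_t$ with $J_0^y=\mathrm{Id}$. For bounded Lipschitz $f$ and $t>0$, the function $P_tf$ is $C^1$ and
$$\nabla P_tf(y)=\mathbb E[f(X^y_t)I^y_t],\qquad I_t^y=\frac1t\int_0^t(\sigma^{-1}J^y_s)^{\mathsf T}dB_s.$$

**(T3) Local regularity for the Laplacian** ([12, Lemma 4.2] and Weyl's lemma). If $w$ is continuous and its distributional Laplacian is locally Lipschitz, then $w\in C^2$.

Throughout, $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm.

## 2. The Poisson equation

**Lemma 1.** *Let $f$ be bounded and Lipschitz. Then $u=-\int_0^\infty(P_tf-\pi(f))\,dt$ is a $C^2$ solution of $\mathcal Au=f-\pi(f)$, and $\nabla u$ is bounded and Lipschitz.*

**Proof.** *Step 1: contraction.* Couple two copies $X,X'$ of the diffusion as follows. Until they meet, drive $X$ by $dB$ and $X'$ by $(\mathrm{Id}-2nn^{\mathsf T})dB$, where $n$ is the unit vector along $\sigma^{-1}(X-X')$. After they meet, let them coincide.

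The noise in $X-X'$ is parallel to $X-X'$. Hence, before the meeting time, $r=|X-X'|$ satisfies
$$dr=b_t\,dt+\gamma_t\langle n,dB\rangle,$$
where
$$b_t=\frac{\langle g(X)-g(X'),X-X'\rangle}{r},\qquad \gamma_t=\frac{2r}{|\sigma^{-1}(X-X')|}\ge\gamma:=\frac2{|\sigma^{-1}|}.$$
By (1), $b_t\le Lr$, and there is $R>0$ such that $b_t\le-K_1r/2$ whenever $r\ge R$.

Choose $\lambda$ with $\lambda\gamma^2/2=2LR+1$. Define the concave function $\psi$ by $\psi(0)=0$ and $\psi'(r)=1+e^{\lambda(R-r)}$, so that $r\le\psi(r)\le Cr$. The drift of $\psi(r_t)$ satisfies
$$b_t\psi'+\tfrac12\gamma_t^2\psi''\le
\begin{cases}e^{\lambda(R-r)}(2LR-\lambda\gamma^2/2)\le-1,& r\le R,\\ -K_1r/2,& r\ge R.\end{cases}$$
It is therefore at most $-c\psi(r_t)$, and $e^{ct}\psi(r_t)$ is a supermartingale. Thus $\mathbb Er_t\le Ce^{-ct}r_0$, which gives
$$\operatorname{Lip}(P_tf)\le Ce^{-ct}\operatorname{Lip}(f). \tag{5}$$

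By (2) and Itô's formula, $\sup_t\mathbb E|X^0_t|^2<\infty$. Krylov–Bogoliubov then gives an invariant law $\pi$ with finite second moment. By (5),
$$|P_tf(y)-\pi(f)|\le Ce^{-ct}(1+|y|)\operatorname{Lip}(f).$$
So $\pi$ is unique and $u$ is well defined.

*Step 2: smoothing.* Let $0<t\le1$, and drive $X^y$ and $X^z$ by the same Brownian motion. Let $z_t$ solve the deterministic equation $\dot z_t=g(z_t)$ with $z_0=z$. For $s\le1$, Gronwall's lemma gives
$$|X_s^y-X_s^z|+|J^y_s-J^z_s|\le C|y-z|,\qquad |J_s^y|\le C,\qquad \|X_s^z-z_s\|_2\le C.$$
The Itô isometry gives $\|I_t^y\|_2\le Ct^{-1/2}$ and $\|I_t^y-I_t^z\|_2\le Ct^{-1/2}|y-z|$. Since $I_t^y$ and $I_t^z$ are centered, (T2) yields
$$\nabla P_tf(y)-\nabla P_tf(z)=\mathbb E\big[(f(X_t^y)-f(X_t^z))I_t^y\big]+\mathbb E\big[(f(X_t^z)-f(z_t))(I_t^y-I_t^z)\big].$$
By Cauchy–Schwarz,
$$\operatorname{Lip}(\nabla P_tf)\le Ct^{-1/2}\operatorname{Lip}(f),\qquad 0<t\le1. \tag{6}$$
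Writing $P_t=P_1P_{t-1}$ and using (5), we also get
$$\operatorname{Lip}(\nabla P_tf)\le Ce^{-ct}\operatorname{Lip}(f),\qquad t>1. \tag{7}$$
Integrating (5)–(7) in $t$ shows that $u$ is $C^1$ with bounded Lipschitz gradient.

*Step 3: the equation.* The definition of $u$ gives
$$\frac{P_tu-u}{t}=\frac1t\int_0^t(P_sf-\pi(f))\,ds\longrightarrow f-\pi(f)\qquad(t\downarrow0).$$
At any point where $\nabla u$ is differentiable, Taylor's formula shows that the left side tends to $\mathcal Au$. The Taylor remainder is dominated because $\nabla u$ is Lipschitz. By Rademacher's theorem,
$$\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2u)=f-\pi(f)-\langle g,\nabla u\rangle$$
almost everywhere. Since $\nabla u$ is Lipschitz, this also holds in distributions. The right side is locally Lipschitz, so (T3) applies to $y\mapsto u(\sigma y)$. Hence $u\in C^2$, and the equation holds everywhere. ∎

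Taking $f=h$ shows that $q$ is bounded and Lipschitz. **Lemma 1 therefore applies to $f=q$ as well.**

Also, $v>0$ when $h$ is nonconstant. Indeed, by Girsanov's theorem the law of $X_1^y$ is equivalent to that of $y+\sigma B_1$, so $\pi$ has full support. Thus $v=0$ would force $\nabla\varphi\equiv0$, and then $h-\pi(h)=\mathcal A\varphi\equiv0$.

## 3. Moment estimates

Let $p\ge2$ and $\Lambda_t=\Lambda_0+\int_0^tH_s\,dB_s$, where $\Lambda_0\in L^p$ and $H$ is a bounded, progressively measurable matrix process. Then
$$\|\Lambda_t\|_p^2\le\|\Lambda_0\|_p^2+p\int_0^t\|H_s\|_p^2\,ds. \tag{8}$$
To see this, note that Itô's formula and Hölder's inequality give, for almost every $t$,
$$\frac d{dt}\mathbb E|\Lambda_t|^p\le\frac{p(p-1)}2\|\Lambda_t\|_p^{p-2}\|H_t\|_p^2.$$
So for $\kappa>0$ the derivative of $(\kappa+\mathbb E|\Lambda_t|^p)^{2/p}$ is at most $p\|H_t\|_p^2$. Integrate and let $\kappa\downarrow0$.

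Realize the noise of the scheme as $\sqrt\eta\,\xi_{k+1}=B_{(k+1)\eta}-B_{k\eta}$. For $k\eta\le t<(k+1)\eta$, set
$$\bar Z_t=\theta_k,\qquad D_t=(t-k\eta)g(\theta_k)+\sigma(B_t-B_{k\eta}),\qquad Z_t=\bar Z_t+D_t.$$
Then $Z$ is continuous, $Z_{k\eta}=\theta_k$, and $dZ_t=g(\bar Z_t)\,dt+\sigma\,dB_t$.

**Lemma 2.** *For small $\eta$, either initial condition of the Theorem, and all $p\ge2$,*
$$\sup_k\|\theta_k\|_p\le C\sqrt p,\qquad \sup_t\|D_t\|_p\le C\sqrt{p\eta}.$$

**Proof.** By (2), $|y+\eta g(y)|^2\le(1-c\eta)|y|^2+C\eta$ for small $\eta$. Start the chain at a point $z$. Applying (8) over one step, with $\Lambda_0=\theta_k+\eta g(\theta_k)$ and $H=\sigma$, gives
$$\|\theta_{k+1}\|_p^2\le(1-c\eta)\|\theta_k\|_p^2+Cp\eta.$$
Hence $\|\theta_k\|_p^2\le(1-c\eta)^k|z|^2+Cp$, with $C$ independent of $z$. This proves the first bound for a fixed start.

It also gives the existence of $\pi_\eta$, by Krylov–Bogoliubov. Uniqueness holds because the transition density is everywhere positive. By invariance,
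$$\pi_\eta(|\cdot|^p\wedge \ell)=\int\mathbb E_z(|\theta_k|^p\wedge \ell)\,\pi_\eta(dz).$$
Letting $k\to\infty$ and then $\ell\to\infty$ gives $\pi_\eta(|\cdot|^p)\le(Cp)^{p/2}$. This is the first bound for the stationary start.

The second bound follows from the first, together with (2) and (8). ∎

Put $T=m\eta$, so that $1-\eta^2\le\eta T\le1$. Define the martingale
$$M_t=-T^{-1/2}\int_0^t\langle\nabla\varphi(\bar Z_s),\sigma\,dB_s\rangle.$$
Its bracket at time $T$ is exactly $\langle M\rangle_T=Y$.

**Proposition 3.** *For small $\eta$ and all $p\ge2$,*
$$\|Y-v\|_p\le C\sqrt{p\eta},\qquad \|S-M_T\|_p\le Cp\sqrt\eta.$$

**Proof.** Let $f$ and $u$ be as in Lemma 1. Since $T\,\Pi_\eta(f)=\int_0^Tf(\bar Z_t)\,dt$, Itô's formula for $u(Z_t)$ gives
$$T\big(\Pi_\eta(f)-\pi(f)\big)=\big[u(\theta_m)-u(\theta_0)\big]+\int_0^T\rho_t\,dt-\int_0^T\langle\nabla u(Z_t),\sigma\,dB_t\rangle, \tag{9}$$
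where
$$\rho_t=f(\bar Z_t)-f(Z_t)+\langle g(Z_t)-g(\bar Z_t),\nabla u(Z_t)\rangle.$$
Because $u$ is Lipschitz, Lemma 2 bounds the $L^p$ norm of the first term of (9) by $C\sqrt p$.

*Take $f=q$.* We have $|\rho_t|\le C|D_t|$, and $\nabla u$ is bounded. Minkowski's inequality, Lemma 2 and (8) give
$$T\|Y-v\|_p\le C\big(\sqrt p+T\sqrt{p\eta}+\sqrt{pT}\big).$$
Dividing by $T$ proves the first estimate.

*Take $f=h$, so that $u=\varphi$.* The functions $\nabla h$, $\nabla g$ and $\nabla\varphi$ are bounded and Lipschitz. Therefore
$$|\rho_t-\langle a(\bar Z_t),D_t\rangle|\le C|D_t|^2,\qquad a:=(\nabla g)^{\mathsf T}\nabla\varphi-\nabla h,$$
and $a$ is bounded. The quadratic error satisfies
$$\Big\|\int_0^T|D_t|^2dt\Big\|_p\le T\sup_t\|D_t\|_{2p}^2\le Cp.$$

For the linear part, put $w_t=(k+1)\eta-t\in[0,\eta]$ for $k\eta\le t<(k+1)\eta$. Integration by parts on each step gives
$$\int_0^T\langle a(\bar Z_t),D_t\rangle\,dt=\int_0^Tw_t\,\langle a(\bar Z_t),\,g(\bar Z_t)\,dt+\sigma\,dB_t\rangle.$$
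By Lemma 2 and (8), this has $L^p$ norm at most $C\eta(T\sqrt p+\sqrt{pT})\le C\sqrt p$.

Finally, (8) gives
$$\Big\|\int_0^T\langle\nabla\varphi(Z_t)-\nabla\varphi(\bar Z_t),\sigma\,dB_t\rangle\Big\|_p\le C\sqrt{pT}\,\sup_t\|D_t\|_p\le Cp.$$
Inserting these bounds in (9), we obtain
$$\big\|T(\Pi_\eta(h)-\pi(h))-\sqrt T\,M_T\big\|_p\le Cp.$$
Dividing by $T\sqrt\eta$ gives $\|S-(\eta T)^{-1/2}M_T\|_p\le Cp\sqrt\eta$. The second estimate follows, since $|(\eta T)^{-1/2}-1|\le C\eta^2$ and $\|M_T\|_p\le C\sqrt p$ by (8). ∎

## 4. A Gaussian comparison

The idea is to compare Brownian motion at a random time with its value at the *left endpoint* of a short window containing that time. This value is independent of the oscillation inside the window.

**Lemma 4.** *Let $\beta$ be a standard Brownian motion. Let $S$, $Y\ge0$ and $W$ be any random variables on the same space, with $W=S/\sqrt Y$ on $\{Y>0\}$. For $0<\varepsilon\le\frac12$, put*
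$$G=\{|S-\beta_Y|\le\varepsilon,\ |Y-1|\le\varepsilon^2\}.$$
*If $|x|\varepsilon\le A$, then*
$$|\mathbb P(W\ge x)-\bar\Phi(x)|\le C_A\,\varepsilon\,e^{-x^2/2}+\mathbb P(G^c),$$
*where $C_A$ depends only on $A$.*

**Proof.** Set
$$s=1-\varepsilon^2,\qquad N=\frac{\beta_s}{\sqrt s},\qquad U=\frac1\varepsilon\sup_{0\le t\le2\varepsilon^2}|\beta_{s+t}-\beta_s|,\qquad V=2(1+U+2A).$$
Then $N$ is standard normal and independent of $V$. By scaling, $U$ has the law of $\sup_{t\le2}|\beta_t|$, which has all exponential moments.

On $G$ we have $s\le Y\le s+2\varepsilon^2$ and $0\le\sqrt Y-\sqrt s\le2\varepsilon^2$. Hence
$$\big|(S-x\sqrt Y)-\sqrt s\,(N-x)\big|\le\varepsilon+\varepsilon U+2|x|\varepsilon^2\le\tfrac12\varepsilon V.$$
Since $\sqrt s\ge\frac12$, the quantities $S-x\sqrt Y$ and $N-x$ have the same sign on $G\cap\{|N-x|>\varepsilon V\}$. Therefore
$$|\mathbb P(W\ge x)-\mathbb P(N\ge x)|\le\mathbb P(|N-x|\le\varepsilon V)+\mathbb P(G^c).$$
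By independence and the inequality $e^{-(x+z)^2/2}\le e^{-x^2/2}e^{|xz|}$,
$$\mathbb P(|N-x|\le\varepsilon V)=\mathbb E\int_{-\varepsilon V}^{\varepsilon V}\frac{e^{-(x+z)^2/2}}{\sqrt{2\pi}}\,dz\le\varepsilon\,e^{-x^2/2}\,\mathbb E[Ve^{AV}].$$
The last expectation is finite and depends only on $A$. ∎

## 5. Proof of the Theorem

Let $h$ be nonconstant. Replacing $h$ by $h/\sqrt v$ leaves $W$ unchanged, so in proving (3) and (4) we may assume $v=1$. By (T1), $M_T=\beta_Y$ for a standard Brownian motion $\beta$.

Given $|x|\le\eta^{-1/6}$, choose
$$p=\tfrac12x^2+\log\eta^{-1},\qquad \delta=(p\eta)^{1/4}.$$
For small $\eta$ we have $2\le p\le\eta^{-1/3}$, uniformly in $x$. Hence $\delta\le\eta^{1/6}$ and $p\sqrt\eta=(p^3\eta)^{1/4}\delta\le\delta$. Proposition 3 gives a constant $C_0\ge1$ such that
$$\|S-\beta_Y\|_p\le C_0\delta,\qquad \|Y-1\|_p\le C_0\delta^2.$$

Take $A=eC_0$ and $\varepsilon=A\delta$. Then $|x|\varepsilon\le A$, and $\varepsilon\le\frac12$ for small $\eta$. By Markov's inequality for $p$-th moments, the event $G$ of Lemma 4 satisfies
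$$\mathbb P(G^c)\le2e^{-p}=2\eta\,e^{-x^2/2}.$$
Since $\eta\le\delta$, Lemma 4 gives
$$|\mathbb P(W\ge x)-\bar\Phi(x)|\le C\delta\,e^{-x^2/2}.$$
This proves (3). Estimate (4) follows from $\delta\le\eta^{1/6}$ and the standard bound $e^{-x^2/2}\le\sqrt{2\pi}\,(1+x)\bar\Phi(x)$ for $x\ge0$.

For the central limit theorem, return to general $v>0$. By (3), $W\Rightarrow N(0,1)$. By Proposition 3, $Y\to v$ in probability. Since $S=W\sqrt Y$ on $\{Y>0\}$, Slutsky's lemma gives $S\Rightarrow N(0,v)$. If $h$ is constant, then $S=0$ and $v=0$, and there is nothing to prove. ∎

## 6. Two remarks on the original formulation

These remarks are not used in the proof. Both take $d=1$, $g(y)=-y$, $\sigma=1$, and a stationary start.

**The constants must depend on $h$.** Fix $\eta$, take $h_n(y)=\cos ny$, and let $n\to\infty$. By the Riemann–Lebesgue lemma,
$$\varphi_n'(y)=2e^{y^2}\int_{-\infty}^ye^{-z^2}\big(\cos nz-e^{-n^2/4}\big)\,dz\longrightarrow0.$$
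So $Y$, which is almost surely positive, tends to $0$. The vector $(\theta_0,\dots,\theta_{m-1})$ has a density, so the angles $n\theta_k \bmod 2\pi$ converge in law to independent uniform angles. Thus $S$ has a symmetric, atomless limit law, and $\mathbb P(W\ge1)\to\frac12$. Hence (B) cannot hold uniformly in $h$.

**Two intermediate claims of [1] are avoided.** Lemma 3.1 there asserts that $\varphi$ itself is bounded. This fails for $h=\tanh$, where $\varphi'(y)\sim-1/y$ as $y\to+\infty$. The argument in [1] also treats the per-step mixing constants of the chain as independent of $\eta$, whereas in this example the lag-$k$ correlation is $(1-\eta)^k$. The proof above uses neither claim.
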